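\documentclass[11pt]{scrartcl}
\usepackage[a4paper, total={16cm, 24cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{Fair Division of Lotteries: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of items whose utilities are random and become known only afterward. Igarashi and Oh showed that if the items come from the convolution-power family of a log-concave distribution, then no allocation is more likely to be envy-free ex post than an ex-ante envy-free one. We give a short, self-contained proof. By conditioning on the utilities that make one bundle larger than another, we reduce the theorem to the fact that a function on a rectangle that is log-concave in each variable attains its minimum at a corner. The argument covers Poisson utilities with real rates without approximation. We also prove their two-agent theorem without characteristic functions.
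\end{abstract}

\section{Introduction}

Resources often have to be divided before anyone knows what they are worth. An allocation can then be judged \emph{ex ante}, by whether it is envy-free (EF) for the expected utilities, or \emph{ex post}, by its probability of being EF for the realized utilities. When does the first criterion select an allocation that is best under the second?

\citet{IO26} give three sufficient conditions. Suppose that all utilities are independent, and that each item has one utility distribution, shared by the agents, which is a convolution power of a fixed generator $\mu$. Then ex-ante EF allocations are optimal ex post if there are two agents, if $\mu$ is non-atomic, or if $\mu$ is log-concave. The last case is the main theorem. Its difficulty lies in discrete generators, for which bundles can tie.

\paragraph{Our Contributions}
We give an elementary proof of this theorem in full generality. A small instance shows the idea.

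\begin{example}
Three collectors share six sealed boxes, and all utilities are i.i.d.\ with distribution $\mu$. We compare the bundle sizes $(1,3,2)$ and $(2,2,2)$. Let $T(r,s)$ be the probability that one box plus a fixed bonus $r$ is worth at least as much as another box plus a fixed bonus $s$, and at least as much as the third bundle.

Treat the remaining boxes as random bonuses, using independent $U,V,U',V'\sim\mu$. The probability that neither of the first two collectors is envious equals
\[
\Exp[T(U+V,0)\,T(0,U'+V')] \ \text{ for } (1,3,2),
\qquad
\Exp[T(U,V')\,T(V,U')] \ \text{ for } (2,2,2).
\]
For discrete log-concave $\mu$, we will see that the second product is at least the first \emph{for every realization of the bonuses}.
\end{example}

Thus we only need to understand shifts of fixed functions, and never how a convolution power changes with its exponent.

\begin{itemize}
\item In Section~\ref{sec:main}, we prove optimality in all three cases, and for Poisson utilities. The log-concave case rests on one short lemma and on two classical facts, which we prove in Section~\ref{sec:prelim}.
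\item In Section~\ref{sec:identical}, we note that the same inequalities handle identical valuations.
\end{itemize}

\paragraph{Related Work}
The only earlier proof we know is that of \citet{IO26}. We keep its outer structure, which balances two bundles at a time and treats their owners separately from the other agents. Most of that proof is devoted to its Lemma~4.6, for which an array indexed by two convolution exponents is shown to be totally positive of order two and log-concave in each index. This takes the likelihood ratio order, total positivity of convolution powers, a log-concavity theorem for weighted expectations proved with a smoothing argument, and an analysis of zero entries. We need none of these steps. We use the same two properties, but for the array $T$ of shifts, where both follow from one identity. Our contribution is the four-variable coupling that makes this array sufficient, together with the corner argument applied to it.

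The ingredients have precedents. Convolution powers were studied as functions of the exponent by \citet{KP60} and \citet{EMP73}, and inequalities like \eqref{eq:others} below belong to that literature. \citet{DS84} derive log-concavity in a parameter from total positivity and a reproductive property under convolution. Coupling four members of a convolution semigroup through shared increments is a device from sample-path convexity \citep{SS88}. Combining supermodularity with a coordinatewise convexity condition is familiar from directional convexity \citep{SS90}.

\section{Preliminaries}\label{sec:prelim}

A function $f:\Z\to\mathbb{R}_{\ge0}$ is \emph{log-concave} if its support is an integer interval, possibly empty, and $f(x)^2\ge f(x-1)f(x+1)$ for all $x$. Equivalently,
\begin{equation}\label{eq:lc}
f(x)\,f(x-u-v)\le f(x-u)\,f(x-v)\qquad\text{for all } x\in\Z \text{ and } u,v\in\Z_{\ge0}.
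\end{equation}
Indeed, \eqref{eq:lc} says that the support has no gaps and that $\log f$ has nonincreasing increments on it. Shifts, reflections and pointwise products preserve log-concavity. On a finite interval, a log-concave function attains its minimum at an endpoint: either it vanishes at an endpoint, or its logarithm is finite and concave throughout.

A distribution is \emph{log-concave} if it has a log-concave probability mass function (pmf) on $\Z$ or a log-concave density on $\mathbb{R}$. About the latter kind we use only that it is \emph{non-atomic}, i.e., gives mass zero to every point. We write $\mu^{*t}$ for the distribution of a sum of $t$ independent samples from $\mu$, so $\mu^{*0}$ is the point mass at $0$.

The following facts are classical \citep{Karlin68,KG71}.

\begin{lemma}\label{lem:classical}
Let $f,g,h$ be bounded log-concave functions on $\Z$, with $f$ summable, and let
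\begin{equation}\label{eq:T}
T(r,s)=\sum_{x\in\Z}f(x-r)\,g(x-s)\,h(x).
\end{equation}
Then \textup{(a)} $T(r,0)\,T(0,s)\le T(0,0)\,T(r,s)$ for all integers $r,s\ge0$, and \textup{(b)} the convolution $f*g$ is log-concave.
\end{lemma}

\begin{proof}
Expanding the products and pairing the terms $(x,y)$ and $(y,x)$ gives the Cauchy--Binet identity
\begin{align*}
&T(0,0)\,T(r,s)-T(r,0)\,T(0,s)\\
&\quad=\sum_{x<y}h(x)h(y)\bigl[f(x)f(y-r)-f(x-r)f(y)\bigr]\bigl[g(x)g(y-s)-g(x-s)g(y)\bigr].
\end{align*}
Both brackets are nonnegative by \eqref{eq:lc}, which proves (a). For the triple $f$, $g(z-\cdot)$, $1$ with $z\in\Z$, we have $T(r,s)=(f*g)(z-r+s)$, so (a) becomes \eqref{eq:lc} for $f*g$ at $x=z+s$.
\end{proof}

By (b), the convolution powers of a log-concave pmf are log-concave. So are their cumulative distribution functions (cdfs), which are convolutions with the indicator of $\Z_{\ge0}$.

\section{Model}\label{sec:model}

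\paragraph{Lottery Items}
There are $n\ge2$ agents and $m\ge1$ items. The utilities $u_i(j)$ of agents $i$ for items $j$ are mutually independent, and the utility of a bundle is the sum over its items. We fix a \emph{generator} $\mu$, a distribution on $[0,\infty)$ with finite mean. Each item $j$ has a positive integer \emph{weight} $k_j$, and $u_i(j)\sim\mu^{*k_j}$ for every $i$. We assume that $\mu$ has positive mean, since otherwise all allocations are EF almost surely (a.s.).

An \emph{allocation} $(A_1,\dots,A_n)$ partitions the items into possibly empty bundles. It is \emph{ex-ante EF} if $\Exp[u_i(A_i)]\ge\Exp[u_i(A_\ell)]$ for all $i,\ell$. Its \emph{ex-post EF probability} is the probability that $u_i(A_i)\ge u_i(A_\ell)$ for all $i,\ell$.

\paragraph{Weight Vectors}
For $a\in\Z_{\ge0}^n$, take independent $Z_i\sim\mu^{*a_i}$ and define
\[
q_i(a)=\Pr\bigl(Z_i=\max_\ell Z_\ell\bigr),\qquad \Phi(a)=\prod_{i=1}^n q_i(a).
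\]
Since the agents' utilities are independent, an allocation whose bundles have total weights $a_1,\dots,a_n$ has ex-post EF probability $\Phi(a)$. Expected utility is proportional to weight, so an allocation is ex-ante EF exactly when all its bundles have the same weight $k>0$. To prove that such an allocation is optimal, it therefore suffices to show
\begin{equation}\label{eq:goal}
\Phi(a)\le\Phi(k,\dots,k)\qquad\text{whenever } a_1+\dots+a_n=nk,
\end{equation}
whether or not $a$ comes from an allocation. We call $(k,\dots,k)$ the \emph{balanced} vector.

\section{Proving Ex-Post Optimality of Ex-Ante Solutions}\label{sec:main}

We begin with the two easier cases, Theorems~4.2 and~4.4 of \citet{IO26}. The use of the AM--GM inequality is theirs. For two agents, we replace their Fourier inversion by the Cauchy--Schwarz inequality.

\begin{theorem}\label{thm:easy}
If $\mu$ is non-atomic or $n=2$, then every ex-ante EF allocation has maximum ex-post EF probability.
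\end{theorem}

\begin{proof}
We have $\Phi(a)\le(\frac1n\sum_i q_i(a))^n$, with equality at the balanced vector. So it suffices to show that this vector maximizes $\sum_i q_i(a)$, the expected number of indices attaining $\max_\ell Z_\ell$. If $\mu$ is non-atomic, the variables $Z_i$ with $a_i>0$ are a.s.\ positive and distinct, so this number is $1$ for every $a$.

If $n=2$, the number is $1+\Pr(Z_1=Z_2)$. Say $a=(k-d,k+d)$ with $d\ge0$, and take independent $Y,Y'\sim\mu^{*(k-d)}$ and $U,U'\sim\mu^{*d}$. Summing over atoms and applying Cauchy--Schwarz, we get
\begin{align*}
\Pr(Z_1=Z_2)=\Pr(Y-U=Y'+U')&=\sum_x\Pr(Y-U=x)\Pr(Y+U=x)\\
&\le\sqrt{\Pr(Y-U=Y'-U')\,\Pr(Y+U=Y'+U')}.
\end{align*}
Exchanging $U$ and $U'$ shows that the two factors under the root are equal, and the second is the probability of a tie at $(k,k)$.
\end{proof}

We turn to the main result, Theorem~4.5 of \citet{IO26}.

\begin{theorem}\label{thm:main}
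If $\mu$ is log-concave, then for any number of agents, every ex-ante EF allocation has maximum ex-post EF probability.
\end{theorem}

\noindent
The proof averages the following deterministic inequality.

\begin{lemma}\label{lem:corner}
Let $T$ be as in Lemma~\ref{lem:classical}. For all $u,v,u',v'\in\Z_{\ge0}$,
\[
T(u+v,0)\,T(0,u'+v')\le T(u,v')\,T(v,u').
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:classical}(b), $T(r,s)$ is log-concave in each variable: in $r$ it is the convolution of $f(-x)$ with $g(x-s)h(x)$, and in $s$ it is the convolution of $f(x-r)h(x)$ with $g(-x)$. Now fix $r=u+v$ and $s=u'+v'$. The function
\[
P(y,z)=T(y,z)\,T(r-y,s-z)
\]
is also log-concave in each variable, so its minimum over $\{0,\dots,r\}\times\{0,\dots,s\}$ is attained at a corner. Its corner values are $T(0,0)T(r,s)$ and $T(r,0)T(0,s)$, and the latter is the minimum by Lemma~\ref{lem:classical}(a). Hence $T(r,0)T(0,s)\le P(u,v')$.
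\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:easy} covers generators with a density, so let $\mu$ be discrete. The pmf $p_t$ and the cdf $F_t$ of $\mu^{*t}$ are log-concave, and
\[
q_i(a)=\sum_{x\in\Z}p_{a_i}(x)\prod_{\ell\ne i}F_{a_\ell}(x).
\]
If $a$ is not balanced, relabel the agents so that $a_1<k<a_2$. Put $b=a_1$, $c=k-a_1$ and $d=a_2-k$, and compare
\[
a=(b,\ b+c+d,\ a_3,\dots,a_n)\qquad\text{with}\qquad a'=(b+c,\ b+d,\ a_3,\dots,a_n).
\]
The vector $a'$ has the same sum as $a$ and more coordinates equal to $k$. So \eqref{eq:goal} follows by iteration once we show that $\Phi(a)\le\Phi(a')$.

Take independent $U,U'\sim\mu^{*c}$ and $V,V'\sim\mu^{*d}$. Adding weight amounts to a random shift: $p_{b+c}(x)=\Exp[p_b(x-U)]$ and $F_{b+c}(x)=\Exp[F_b(x-U)]$, and likewise for $b+d$ with $V$ and for $b+c+d$ with $U+V$. Thus \eqref{eq:lc} gives
\begin{equation}\label{eq:others}
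\begin{aligned}
F_b(x)F_{b+c+d}(x)&=\Exp[F_b(x)F_b(x-U-V)]\\
&\le\Exp[F_b(x-U)F_b(x-V)]=F_{b+c}(x)F_{b+d}(x),
\end{aligned}
\end{equation}
and hence $q_i(a)\le q_i(a')$ for every $i\ge3$.

For the first two agents, define $T$ by \eqref{eq:T} with $f=p_b$, $g=F_b$ and $h=\prod_{\ell\ge3}F_{a_\ell}$. Then
\begin{align*}
q_1(a)&=\Exp[T(0,U'+V')], & q_1(a')&=\Exp[T(U,V')],\\
q_2(a)&=\Exp[T(U+V,0)], & q_2(a')&=\Exp[T(V,U')].
\end{align*}
In each column the two random variables are independent, so Lemma~\ref{lem:corner} yields
\[
q_1(a)q_2(a)=\Exp[T(U+V,0)\,T(0,U'+V')]\le\Exp[T(U,V')\,T(V,U')]=q_1(a')q_2(a').
\]
Multiplying by the inequalities for $i\ge3$ gives $\Phi(a)\le\Phi(a')$.
\end{proof}

This proof does not need the weights to be integers. We therefore obtain the Poisson corollary of \citet{IO26} without passing through rational rates.

\begin{corollary}\label{cor:poisson}
Suppose instead that $u_i(j)\sim\mathrm{Pois}(\lambda_j)$ for all $i,j$, with real rates $\lambda_j>0$. Then every ex-ante EF allocation has maximum ex-post EF probability.
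\end{corollary}

\begin{proof}
Give item $j$ weight $\lambda_j$, and read $\mu^{*t}$ as $\mathrm{Pois}(t)$ for real $t\ge0$. This distribution is log-concave on $\Z_{\ge0}$ with mean $t$, and $\mu^{*s}*\mu^{*t}=\mu^{*(s+t)}$. The reduction to \eqref{eq:goal} and the proof of Theorem~\ref{thm:main} use nothing else.
\end{proof}

\section{Identical Valuations}\label{sec:identical}

\citet[Proposition~7.2]{IO26} also prove optimality when all agents share one realized utility for each item. The ex-post EF probability is then $\Pr(Z_1=\dots=Z_n)$, and the inequalities above already show that the balanced vector maximizes it. For non-atomic $\mu$, it is always zero. For $n=2$, it is the tie probability bounded in the proof of Theorem~\ref{thm:easy}. In the discrete log-concave and Poisson cases, it equals $\sum_x\prod_i p_{a_i}(x)$, and \eqref{eq:others} with $p$ in place of $F$ shows that it does not decrease from $a$ to $a'$.

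\section{Conclusion}

We proved that ex-ante EF allocations are optimal ex post by treating the surplus of one bundle over another as a random shift. In the balancing step, log-concavity is needed only for the common part of the two bundles and for the remaining bundles. The increments $U$ and $V$ may have any distributions on $\Z_{\ge0}$. This freedom may help in studying instances with more than one generator.

\end{document}
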